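\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\minimize}{minimize}

\title{Minimax misclassification risk of sparse discriminant analysis\\ with many classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal classification accuracy in sparse linear discriminant analysis for any number of classes. Suppose that $s\ge2$ out of $p$ features are relevant, and that $K$ equally likely Gaussian classes are at Mahalanobis distance at least $\delta_0\in[0,1]$ from each other. The minimax excess misclassification risk is then of order $\min(1,\sqrt{\eps_n},\eps_n/\delta_0)$, where $\eps_n=s\{K+\log(ep/s)\}/n$. The constants are absolute, the covariance matrix is unknown and unrestricted, and the distances have no upper bound. The main tool is an inequality that bounds the excess risk of a linear discriminant rule by a squared Hellinger distance, with no dependence on $K$ or $p$. The rate is attained by a log-determinant form of optimal scoring, which has a convex version. The usual penalized optimal scoring can be inconsistent for classification.
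\end{abstract}

\section{Introduction}\label{sec:intro}

Linear discriminant analysis with a sparsity penalty is a standard classifier when features outnumber observations \cite{CaiLiu,Clemmensen,GBW,MaiYangZou}. Much of its theory concerns the support and the estimation error of the discriminant vectors. What matters in use is the misclassification rate, whose optimal behavior has remained unknown when the number of classes grows.

We call the law $P$ of a pair $(x,y)\in\R^p\times\{1,\dots,K\}$ a \emph{Gaussian discriminant model} if
\[
\pr(y=k)=\pi_k,\qquad x\mid y=k\sim\N(\mu_k,\Sigma),\qquad \Sigma\succ0 .
\]
Let $f_k$ be $\pi_k$ times the density of $\N(\mu_k,\Sigma)$. The Bayes rule $g^*(x)$ maximizes $f_k(x)$ over $k$, and the excess risk of a classifier $g$ is
\[
\Ex_P(g)=\pr\{g(x)\ne y\}-\pr\{g^*(x)\ne y\}=\int\{f_{g^*(x)}(x)-f_{g(x)}(x)\}\,dx .
\]

Given $n$ observations, let $X\in\R^{n\times p}$ be the column-centered feature matrix and $Z$ the matrix of class indicators. Let $Y=Z\Theta$, where the $K-1$ columns of scores $\Theta$ satisfy $Y^\top Y=nI$ and $Y^\top 1=0$. Gaynanova \cite{Gaynanova} shows that optimal scoring \cite{HTB} with a group-lasso penalty reduces to
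\begin{equation}\label{eq:os}
\wh B_{\rm os}=\argmin_B\big\{(2n)^{-1}\|Y-XB\|_F^2+\lambda\|B\|_{1,2}\big\}.
\end{equation}
For $s$ relevant features, that paper bounds the prediction error of $\wh B_{\rm os}$ by $Ks\log p/n$, up to factors depending on the model, and allows $K$ to diverge.

Two obstacles separate such a bound from the excess risk. The first is geometric. The Bayes partition has up to $K(K-1)/2$ faces, and summing two-class bounds over them costs powers of $K$. The second concerns scale. Among many classes, some are close together and others far apart. The close ones cause the errors, while the distant ones can dominate the least squares fit.

We overcome both obstacles and obtain the following results.

- The excess risk of the Bayes rule of one Gaussian discriminant model, under another such model, is bounded by a multiple of the \emph{squared} Hellinger distance between them (Theorem~\ref{t:hell}). For comparable class probabilities, the multiplier depends on the classes only through their minimal separation.

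- Estimator \eqref{eq:os} can be inconsistent for classification with three classes and two features (Proposition~\ref{p:fail}). We replace the constraint on the scores by a log-determinant term. The penalized problem is jointly convex, and its error does not depend on the size of the class means (Theorem~\ref{t:risk}).

- We prove matching upper and lower bounds on the excess risk (Theorems~\ref{t:upper} and~\ref{t:lower}). For comparable class probabilities and separation bounded away from zero, the minimax rate is $\min(1,\eps_n)$, where
\[
\eps_n=\frac{s\{K+\log(ep/s)\}}{n}.
\]
For equal class probabilities, we also find the exact order as the separation tends to zero (Corollary~\ref{c:minimax}).

\subsection{Relations to Existing Literature}

Cai and Zhang \cite{CaiZhang} prove that the minimax excess risk for two classes is $s\log p/n$ when $\log p\asymp\log(p/s)$, the spectrum of $\Sigma$ is bounded above and below, and the separation $\delta$ is of constant order. For growing $\delta$ with $\delta^2s\log p=o(n)$, they find an additional factor $e^{-\{1/8+o(1)\}\delta^2}$. Their multi-class extension keeps $K$ fixed.

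The closest result for diverging $K$ is due to Bing, Li and Wegkamp \cite{BLW}. Their Corollary~4 and Theorems~5--6 give a lasso classifier whose excess risk bound has leading term $K^2s\log(n)\log(p\vee n)/n$. They need sparsity only column by column, which is weaker than our assumption. On the other hand, they require all pairwise distances to be of constant order, a regime in which the Bayes risk tends to one as $K\to\infty$. For a common support, we replace their leading term by the optimal $\eps_n$, and we let the distances differ arbitrarily.

Abramovich and Pensky \cite{AP} give conditions on the separation under which the error with many Gaussian classes falls below a prescribed level. For sparse multinomial logistic regression, the minimax rate $\sqrt{\eps_n}$ is obtained in \cite{AGL}; see also \cite{LA}. Under a margin condition with exponent one, the bound in \cite{AGL} improves to $\eps_n^{2/3}$. That bound assumes posterior probabilities bounded away from zero, which excludes Gaussian classes. A local quadratic expansion of the multi-class risk around a fixed model appears in \cite{SM}. Theorem~\ref{t:hell} is instead global and uniform in $K$.

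We borrow several ideas. The use of margin conditions for plug-in rules goes back to \cite{AT}. Our margin bound is a weighted form of Nazarov's argument for the Gaussian surface area of polytopes \cite{Nazarov,KOS,CCK}. The log-determinant criterion is a matrix analogue of the convex reparametrization of the lasso with unknown variance in \cite{SBG}. Conditioning on the relevant features is used in \cite{GK}, and sample splitting in \cite{AP}.

\subsection{Notation}

For a matrix $B$, we write $\|B\|_F$ for the Frobenius norm, $\|B\|_{1,2}$ for the sum of the Euclidean norms of the rows, and $B_S$ for the rows indexed by $S$. The trace inner product is $\langle\cdot,\cdot\rangle$, and $\Phi$ is the standard normal distribution function. The squared Hellinger distance is $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2\le2$. The letters $c,C$ denote positive absolute constants that may change between occurrences; $c_\alpha,C_\alpha$ depend only on $\alpha$.

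The true model $P$ has $K\ge2$ and all $\pi_k>0$. We set
\[
\delta=\min_{k\ne l}\|\Sigma^{-1/2}(\mu_k-\mu_l)\|_2,\qquad r=\max_k\pr\{g^*(x)\ne k\mid y=k\},
\]
\[
\kappa=1+\frac1\delta+\frac{\log(\pi_{\max}/\pi_{\min})}{\delta^2},\qquad
\kappa_*=\min\Big\{\kappa,\ 1+\frac{\sqrt{\log K}}{\delta}\Big\},
\]
with $\kappa=\kappa_*=\infty$ if $\delta=0$.

\subsection{Paper organization}

Section~\ref{s:method} introduces the classifier. Section~\ref{s:det} gives two deterministic bounds, one for the excess risk and one for the scoring problem. Section~\ref{s:prob} derives the minimax rate, and Section~\ref{s:disc} lists what remains open. The Appendix contains the proofs.

\section{Log-determinant optimal scoring}\label{s:method}

We begin by showing that one distant class can make \eqref{eq:os} discard a feature that is needed to separate two other classes.

\begin{prop}\label{p:fail}
Let $K=3$, $p=2$, $\pi_k=1/3$, $\Sigma=I$, $\mu_1=-\mu_2=(2,1)^\top$ and $\mu_3=\sqrt n\,\mu_1$. Suppose that $\sqrt n\lambda_n\to\infty$. With probability tending to one, for all $\lambda\ge\lambda_n$, every classifier that depends on $x$ only through $\wh B_{\rm os}^\top x$ has excess risk at least $0.006$.
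\end{prop}

The tuning parameter prescribed in \cite{Gaynanova} falls in this range. The cause of the failure is that a well separated direction has small coefficients and small residuals, so the penalty and the loss are on different scales. We therefore let the data choose the scale of the scores.

From now on we observe $2n$ independent pairs from $P$. We form $X$ and $Y\in\R^{n\times q}$ from the first $n$ pairs, where $q+1\le K$ is the number of classes present among them. Any admissible scores may be used, such as those in \cite[Lemma~2]{Gaynanova}. Let $\wh\Sigma$ be the within-class covariance matrix of these pairs, with divisor $n$ and diagonal entries $\wh\sigma_j^2$. Let $(\wh A,\wh B)$ solve
\begin{equation}\label{eq:ld}
\minimize_{A\succ0,\ B\in\R^{p\times q}}\ \Big\{\frac1{2n}\|YA-XB\|_F^2-\log\det A+\Pen(B)\Big\}.
\end{equation}
We consider two penalties, each of which gives a subspace $\U\subset\R^p$ of discriminant directions.
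\begin{itemize}
\item \emph{Subset version.} Take $\Pen(B)=0$ if $B$ has at most $s$ nonzero rows, and $\Pen(B)=\infty$ otherwise. This selects the $s$ features that minimize Wilks' statistic. Let $\U$ be the column space of $\wh B$.
\item \emph{Convex version.} Take $\Pen(B)=\lambda\sum_j\wh\sigma_j\|e_j^\top B\|_2$, so that \eqref{eq:ld} is jointly convex. Let $\U$ be spanned by the vectors $\wh Bv$, where $v$ ranges over the eigenvectors of $\wh B^\top\wh\Sigma\wh B$ with eigenvalue larger than $\lambda^2$.
\end{itemize}
The classifier $\wh g$ is ordinary linear discriminant analysis on $\U$, fitted to the remaining $n$ pairs. Specifically, let the columns of $U$ form a basis of $\U$. Let $\widetilde\pi_k$, $\bar u_k$ and $\wh\Gamma$ be the class proportions, class means and unbiased pooled covariance matrix of $U^\top x$ in the second half of the sample. Then
\[
\wh g(x)=\argmin_{k:\ \widetilde\pi_k>0}\big\{(U^\top x-\bar u_k)^\top\wh\Gamma^{-1}(U^\top x-\bar u_k)-2\log\widetilde\pi_k\big\}.
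\]
If $q=0$, we take $\U=\{0\}$. All steps are almost surely well defined when $n\ge2K+s$. Whenever a step is undefined, $\wh g$ is a constant rule.

\section{Deterministic bounds}\label{s:det}

\subsection{Excess risk bound}

For arbitrary distributions $P$ and $Q$, the Bayes rule $g_Q$ of $Q$ satisfies
\begin{equation}\label{eq:slow}
\Ex_P(g_Q)\le\int|dP-dQ|\le2H(P,Q).
\end{equation}
Our central result is that, for Gaussian discriminant models, the right-hand side can be squared at no cost in $K$ or $p$.

\begin{thm}\label{t:hell}
Let $P$ and $Q$ be Gaussian discriminant models on $\R^p\times\{1,\dots,K\}$, and let $P$ have $\delta>0$. Their covariance matrices may differ, and $Q$ may give probability zero to some classes.
\begin{enumerate}
\item[(a)] $\Ex_P(g_Q)\le C\kappa_*H^2(P,Q)$.
\item[(b)] If $\alpha\in(0,1)$ and $\kappa^2H^2(P,Q)\le c_\alpha\pi_{\min}$, then $\Ex_P(g_Q)\le C_\alpha\kappa\, r^\alpha H^2(P,Q)$.
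\end{enumerate}
\end{thm}

Part (a) does not require the models to be close. Some classes may be estimated arbitrarily badly, which is to be expected when $K$ is large.

The proof charges each disagreement between $g_Q$ and $g^*$ to a single class, so no sum over pairs arises. We then need the Gaussian mass near the boundary of one Bayes cell. The regions swept out by the outward normals of its facets are disjoint. Hence the facets together have bounded mass, once each is discounted by its distance from the class mean. The log-odds against a competing class grow at a rate equal to the distance between the two means, and this pays for the discount. Carrying a polynomial weight through the argument removes the logarithmic factors that truncation would produce.

\subsection{Scoring bound}

Let $\wh\Delta=n^{-1}X^\top Y$, let $\Delta$ be its conditional expectation given the labels, and let $N=\wh\Delta-\Delta$. The population counterpart of the solution to \eqref{eq:ld} is
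\[
A_0=(I+\Delta^\top\Sigma^{-1}\Delta)^{1/2},\qquad B_0=\Sigma^{-1}\Delta A_0^{-1},
\]
and it satisfies
\begin{equation}\label{eq:white}
B_0^\top\Sigma B_0+A_0^{-2}=I .
\end{equation}

\begin{lemma}\label{l:basic}
Let $\Omega=(\wh\Sigma-\Sigma)B_0-NA_0^{-1}$. For either penalty, there is an orthogonal matrix $R$ such that $D=\wh BR-B_0$ satisfies
\[
\tfrac12\|\wh\Sigma^{1/2}D\|_F^2\le\tfrac12\|N^\top B_0\|_F^2-\langle\Omega,D\rangle+\Pen(B_0)-\Pen(B_0+D).
\]
\end{lemma}

The two terms of $\Omega$ are the errors in the covariance matrix and in the means. Their sizes are governed by the two terms of \eqref{eq:white}, which add up to the identity. The noise is therefore the same in every discriminant direction, however far apart the classes are.

\section{Probabilistic bounds}\label{s:prob}

\subsection{Hellinger bound}

\begin{assumption}[Sparsity]\label{a:sparse}
There is a set $S$ of $s$ features that contains the support of $\Sigma^{-1}(\mu_k-\mu_l)$ for all $k,l$.
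\end{assumption}

This is the row sparsity assumed in \cite{Gaynanova}. Only the convex version needs the next condition. Let $\Sigma_c$ be the correlation matrix corresponding to $\Sigma$.

\begin{assumption}[Restricted eigenvalue]\label{a:re}
For some $\gamma\ge1$, we have $\|\Sigma_c^{1/2}D\|_F^2\ge\|D_S\|_F^2/\gamma$ for all $D\in\R^{p\times(K-1)}$ with $\|D_{S^c}\|_{1,2}\le3\|D_S\|_{1,2}$.
\end{assumption}

\begin{thm}\label{t:risk}
Let Assumption~\ref{a:sparse} hold. For the subset version, put $\eps=\eps_n$. For the convex version, let Assumption~\ref{a:re} hold as well, take
\[
\lambda\ge35\sqrt{\frac{K+\log(pn)}{n}},
\]
and put $\eps=\gamma s\lambda^2$. In both cases $\wh g$ is the Bayes rule of a random Gaussian discriminant model $\wh Q$ with
\[
\E H^2(P,\wh Q)\le C\eps .
\]
\end{thm}

There is no condition on the class probabilities, on the size of the means, or on the largest eigenvalue of $\Sigma$. The threshold for $\lambda$ involves no unknown parameter. The model $\wh Q$ depends on $P$ and is used only in the analysis.

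\subsection{Slow rate and fast rate bounds}

\begin{thm}\label{t:upper}
In the setting of Theorem~\ref{t:risk}, the following hold.
\begin{enumerate}
\item[(a)] $\E\,\Ex_P(\wh g)\le C\min(1,\sqrt\eps,\kappa_*\eps)$.
\item[(b)] If $\alpha,\eta\in(0,1)$ and $\kappa^2\eps\le c_\alpha\eta\pi_{\min}$, then $\Ex_P(\wh g)\le C_\alpha\kappa\, r^\alpha\eps/\eta$ with probability at least $1-\eta$.
\end{enumerate}
\end{thm}

The classifier uses neither $\delta$ nor $r$, so it adapts to both. Suppose that $\kappa$ and $\pi_{\max}/\pi_{\min}$ are bounded and $K\eps\to0$. Then (b) gives $\Ex_P(\wh g)=O_p(r^\alpha\eps)$ for every $\alpha<1$. For two classes and $\delta\to\infty$, we have $r=e^{-\{1/8+o(1)\}\delta^2}$. This recovers the exponent of \cite{CaiZhang} in probability, without the condition $\delta^2s\log p=o(n)$.

\subsection{Minimax rate}

\begin{thm}\label{t:lower}
Let $K\ge2$, $2\le s\le p$, $\delta_0\ge0$ and $\bar\eps=\min(1,\eps_n)$. For every classifier $\widetilde g$ based on $2n$ observations, there is a model $P$ satisfying Assumption~\ref{a:sparse}, with $\pi_k=1/K$, $\Sigma=I$, $\delta\ge\delta_0$ and $r\le\Phi(-\delta_0/2)$, such that
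\[
\pr\Big\{\Ex_P(\widetilde g)\ge c\,e^{-\delta_0^2/8}\frac{\bar\eps}{\delta_0+\sqrt{\bar\eps}}\Big\}\ge0.15 .
\]
\end{thm}

For $\delta_0\ge1$, this lower bound is of order $\Phi(-\delta_0/2)\bar\eps$. The exponent of $r$ in Theorem~\ref{t:upper}(b) therefore cannot exceed one. For $\delta_0\le1$, the bounds match up to constants.

\begin{cor}\label{c:minimax}
Let $\mathcal P$ be the set of Gaussian discriminant models with $\pi_k=1/K$ and $\delta\ge\delta_0$ that satisfy Assumption~\ref{a:sparse}. For all $n\ge1$, $K\ge2$, $2\le s\le p$ and $0\le\delta_0\le1$,
\[
c\min\Big(1,\sqrt{\eps_n},\frac{\eps_n}{\delta_0}\Big)\le\inf_{\widetilde g}\sup_{P\in\mathcal P}\E\,\Ex_P(\widetilde g)\le C\min\Big(1,\sqrt{\eps_n},\frac{\eps_n}{\delta_0}\Big).
\]
If $\delta_0>0$ is any fixed number, and equal probabilities are replaced by $\pi_{\max}/\pi_{\min}\le b$, then the minimax risk is of order $\min(1,\eps_n)$, with constants depending only on $\delta_0$ and $b$.
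\end{cor}

In particular, uniformly consistent classification is possible if and only if $s\{K+\log(ep/s)\}=o(n)$. The lower bound uses $\lfloor K/2\rfloor$ pairs of classes placed far from each other. Thus no arrangement of $K$ classes is harder, in order, than a collection of separate two-class problems with a common support. Knowing $\Sigma$ does not improve the rate.

For bounded $\gamma$ and $\lambda$ at its threshold, the convex version attains the same rate whenever $\log(pn)=O\{K+\log(ep/s)\}$. This holds if $K\ge\log(pn)$, and also if $p\ge n$ and $s\le p^{0.99}$.

\section{Discussion}\label{s:disc}

Theorem~\ref{t:hell} reduces classification in the Gaussian discriminant model to density estimation. It does not involve sparsity, so a Hellinger bound under any other structural assumption yields a fast rate for the excess risk in the same way.

Several questions remain. For unrestricted class probabilities and fixed $\delta_0>0$, our bounds differ by a factor $\sqrt{\log K}$. When the Bayes error is small, they differ by $r^{\alpha-1}$, and the upper bound needs $K\eps$ to be small. We split the sample, and we have not shown that this can be avoided under Assumption~\ref{a:re} alone. Finally, the margin bound uses normality, and it would be useful to know which other distributions satisfy it.

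\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection{Technical proofs}

We use the following published results.
\begin{enumerate}
\item[(F1)] If $h$ is a polynomial of degree at most two in a Gaussian vector and $\omega^2=\E h^2$, then $(\E|h|^t)^{1/t}\le(t-1)\omega$ for $t\ge2$ \cite[Theorem~5.10]{Janson}. Hence $\pr(|h|>t\omega)\le Ce^{-ct}$ for $t>0$.
\item[(F2)] With probability at least $1-2e^{-t^2/2}$, the singular values of a $\nu\times m$ standard Gaussian matrix, $m\le\nu$, are within $\sqrt m+t$ of $\sqrt\nu$. Also $\pr\{\chi^2_m>(\sqrt m+t)^2\}\le e^{-t^2/2}$ \cite{DS}.
\item[(F3)] If $W$ has $\nu$ independent $\N(0,\Sigma)$ rows and $\Sigma$ has unit diagonal, then with probability at least $1-Ce^{-c\nu}$,
$\nu^{-1/2}\|Wv\|_2\ge\frac14\|\Sigma^{1/2}v\|_2-9\sqrt{\log (p)/\nu}\,\|v\|_1$ for all $v$ \cite[Theorem~1]{RWY}.
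\item[(F4)] The cube $\{0,1\}^m$ has a subset of log-cardinality at least $m/8$ with Hamming distances at least $m/4$. If $m\ge4k$, its vectors with exactly $k$ ones have a subset of log-cardinality at least $0.2k\log(m/k)$ with Hamming distances at least $k/2$ \cite[Lemmas~4.7 and~4.10]{Massart}.
\item[(F5)] For probability measures $P_1,\dots,P_M$, $M\ge2$, and disjoint events $E_i$, Birg\'e's inequality gives $\min_iP_i(E_i)\le\max\{0.85,\ \max_{i,j}\KL(P_i\|P_j)/\log M\}$ \cite[Corollary~2.18]{Massart}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{p:fail}]
Let $X_1,X_2$ be the columns of $X$. Let $b^\top$ be the first row of the solution to \eqref{eq:os} when the second row is forced to be zero, and put $E=Y-X_1b^\top$. The optimality conditions give $\|X_1^\top E\|_2\le n\lambda$ and
\[
\|b\|_2\le\|X_1^\top Y\|_2/\|X_1\|_2^2\le\sqrt n/\|X_1\|_2=O_p(n^{-1/2}).
\]
The vector $\xi=X_2-X_1/2$ is centered Gaussian noise, independent of the labels. Write $X_1$ as the sum of its class-mean part, of norm $O_p(n)$, and its noise part, of norm $O_p(\sqrt n)$. This shows that $|\xi^\top X_1|=O_p(n)$. Also $\|\xi^\top Y\|_2=O_p(\sqrt n)$. Hence, uniformly in $\lambda$,
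\[
n^{-1}\|X_2^\top E\|_2\le\lambda/2+O_p(n^{-1/2}).
\]
With probability tending to one, this is less than $\lambda$ for all $\lambda\ge\lambda_n$. The restricted solution then solves \eqref{eq:os}, and it is the only solution because $X$ has full rank. A rule that uses only the first feature has risk at least $\frac23\Phi(-2)$. The Bayes risk tends to $\frac23\Phi(-\sqrt5)$, and the difference exceeds $0.006$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hell}]
Let $\wh f_j$ be the analogue of $f_j$ under $Q$, and let $\E_j$ denote expectation under $\N(\mu_j,\Sigma)$. Define
\[
h_j=\log(\wh f_j/f_j),\qquad m_j=\log f_j-\max_{i\ne j}\log f_i,\qquad H_j^2=\E_j(e^{h_j/2}-1)^2,
\]
so that $H^2(P,Q)=\sum_j\pi_jH_j^2$. Either $h_j\equiv-\infty$ and $H_j=1$, or $h_j$ is a polynomial of degree at most two. In the latter case put $\omega_j^2=\E_jh_j^2$. By (F1) and the Paley--Zygmund inequality, $|h_j|\ge\omega_j/2$ with probability at least $1/144$. Therefore
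\begin{equation}\label{eq:pz}
H_j^2\ge c\min(1,\omega_j^2).
\end{equation}

\emph{Step 1: charging the loss to one class.} Fix $x$ with $k=g^*(x)\ne l=g_Q(x)$, and let $\tau=\log(f_k/f_l)$. Since $\wh f_l\ge\wh f_k$, we have $0\le\tau\le h_l-h_k$. Moreover $0\le m_k\le\tau$ and $m_l=-\tau$. Suppose that $h_k$ and $h_l$ are finite, and let $j\in\{k,l\}$ have the larger $|h_j|$. Then $|m_j|\le\tau\le2|h_j|$, and
\begin{equation}\label{eq:point}
f_k-f_l\le\tau f_k\le2|h_j|e^{2|h_j|}f_j\,\Ind\{|m_j|\le2|h_j|\}.
\end{equation}
Large values of $h$ can be treated directly. If $|h_k|>1$, then $f_k-f_l\le f_k\le C(f_k^{1/2}-\wh f_k^{1/2})^2$. If $|h_k|\le1<|h_l|$, then $h_l\ge h_k$ forces $h_l>1$, and so
\[
f_k-f_l\le e\wh f_k\le e\wh f_l\le C(f_l^{1/2}-\wh f_l^{1/2})^2 .
\]
Using \eqref{eq:point} in the remaining case and integrating, we obtain
\begin{equation}\label{eq:split}
\Ex_P(g_Q)\le CH^2(P,Q)+C\sum_j\pi_j\E_j\big[|h_j|\Ind\{|m_j|\le2|h_j|\le2\}\big].
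\end{equation}
Classes with $h_j\equiv-\infty$ do not contribute to the sum.

\emph{Step 2: part (a).} Fix $j$ with $0<\omega_j<\infty$ and drop the index. The polynomial $w=1+(h/\omega)^4$ has degree at most eight, and $\E w\le82$ by (F1). Let $t_i=2^i\omega$, $G_0=\{|h|\le t_0\}$, and $G_i=\{t_{i-1}<|h|\le t_i\}$ for $i\ge1$. On $G_i$ we have $|h|\le16\,\omega\,8^{-i}w$. Thus
\begin{equation}\label{eq:shell}
\E\big[|h|\Ind_{G_i}\Ind\{|m|\le2|h|\}\big]\le16\,\omega\,8^{-i}\,\E\big[w\Ind\{|m|\le2t_i\}\big].
\end{equation}
By Lemma~\ref{l:margin}(i), the right-hand side is at most $C\kappa_*\omega^24^{-i}$. Summing over $i$ shows that the $j$th expectation in \eqref{eq:split} is at most $\min(1,C\kappa_*\omega_j^2)$. By \eqref{eq:pz} and $\kappa_*\ge1$, this is at most $C\kappa_*H_j^2$, which proves (a).

\emph{Step 3: part (b).} Here $\kappa^2H_j^2\le c_\alpha$ for every $j$. For small $c_\alpha$, every $h_j$ is therefore finite, $\omega_j^2\le CH_j^2$ by \eqref{eq:pz}, and $\kappa\omega_j\le C\sqrt{c_\alpha}\le1$. By \eqref{eq:point}, it suffices to show for each class that
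\[
\E\big[|h|e^{2|h|}\Ind\{|m|\le2|h|\}\big]\le C_\alpha\kappa\, r^\alpha\omega^2 .
\]
Note that $\pr(m<0)\le r$. H\"older's inequality and (F1) then give $\E[w\Ind\{m<0\}]\le C_\alpha r^\alpha$.

If $\kappa t_i\le1$, then $e^{2|h|}\le e^2$ on $G_i$. By \eqref{eq:shell} and Lemma~\ref{l:margin}(ii)--(iii), the set $G_i$ contributes at most $C_\alpha\kappa r^\alpha\omega^24^{-i}$.

If $\kappa t_i>1$, then $i\ge1$ and $t_i\le\kappa t_i^2$. By (F1) and Lemma~\ref{l:margin}(iii) with weight one, $G_i$ contributes at most
\[
\kappa t_i^2e^{2t_i}\pr(m\le2t_i)^\alpha\pr(|h|>t_{i-1})^{1-\alpha}
\le C\kappa r^\alpha\omega^2\,4^i\exp\big[\{C\kappa\omega-c(1-\alpha)\}2^i\big].
\]
For $c_\alpha$ small enough, the expression in braces is at most $-c(1-\alpha)/2$. Summing over $i$ proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:basic}]
The matrix $X-Y\wh\Delta^\top$ is orthogonal to $Y$ and has Gram matrix $n\wh\Sigma$. Hence the unpenalized criterion equals
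\[
L(A,B)=\tfrac12\|A-\wh\Delta^\top B\|_F^2+\tfrac12\|\wh\Sigma^{1/2}B\|_F^2-\log|\det A| .
\]
Both $L$ and $\Pen$ are unchanged when $A$ and $B$ are multiplied on the right by an orthogonal matrix. By the polar decomposition, we can choose $R$ so that $A=\wh AR$ makes $A_0^{-1}A$ symmetric and positive definite. Then $\log\det(A_0^{-1}A)\le\langle A_0^{-1},A-A_0\rangle$.

Put $F=A-A_0-\wh\Delta^\top D$. From $\Delta^\top B_0=A_0-A_0^{-1}$ we get $A_0-\wh\Delta^\top B_0=A_0^{-1}-N^\top B_0$. Expanding the squares,
\begin{align*}
L(A,B_0+D)-L(A_0,B_0)&\ge\tfrac12\|F\|_F^2+\langle A_0^{-1}-N^\top B_0,F\rangle+\tfrac12\|\wh\Sigma^{1/2}D\|_F^2\\
&\qquad+\langle\wh\Sigma B_0,D\rangle-\langle A_0^{-1},F+\wh\Delta^\top D\rangle\\
&=\tfrac12\|F\|_F^2-\langle N^\top B_0,F\rangle+\tfrac12\|\wh\Sigma^{1/2}D\|_F^2+\langle\Omega,D\rangle ,
\end{align*}
because $\wh\Sigma B_0-\wh\Delta A_0^{-1}=\Omega$. The first two terms add up to at least $-\frac12\|N^\top B_0\|_F^2$. By optimality, the left-hand side is at most $\Pen(B_0)-\Pen(B_0+D)$.
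\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:risk}]
Since $H^2\le2$, we may assume that $\eps$ is below a small absolute constant. In particular $n\ge2K+s$. Let $d=\dim\U\le K-1$, let $\Pi$ be the orthogonal projector onto $\Sigma^{1/2}\U$, and let $\ell=\|(I-\Pi)\Sigma^{1/2}B_0\|_F^2$.

The rule $\wh g$ does not depend on the basis of $\U$. Choose $U$ and a complement $U_\perp$ so that $u=U^\top x$ and $v=U_\perp^\top x$ have joint within-class covariance $I_p$. Let $\wh\pi_k$ be the class proportions in the first half of the sample. Consider the normal law with the same mean and covariance as $\sum_k\wh\pi_k\N(\mu_k,\Sigma)$. Under this law, let $\psi(v\mid u)$ be the conditional density of $v$ given $u$, and let $\Lambda$ be the conditional covariance. Writing $\varphi$ for normal densities, define two models by
\[
P':\ \pi_k\,\varphi(u;U^\top\mu_k,I)\,\psi(v\mid u),\qquad
\wh Q:\ \widetilde\pi_k\,\varphi(u;\bar u_k,\wh\Gamma)\,\psi(v\mid u).
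\]
The factor $\psi$ does not depend on $k$, and its mean is affine in $u$. Hence $\wh Q$ is a Gaussian discriminant model whose Bayes rule is $\wh g$.

\emph{Distance from $P$ to $P'$.} Let $P_k,P_k'$ be the laws of $x$ given $y=k$. The function $\log\psi$ is quadratic, so its mean under the mixture equals its mean under the matching normal law. This gives $\sum_k\wh\pi_k\KL(P_k\|P_k')=\frac12\log\det\Lambda$. The covariance of the mixture is $\Sigma+\Delta\Delta^\top$. By the Schur complement formula,
\[
\det\Lambda=\frac{\det(I+\Delta^\top\Sigma^{-1}\Delta)}{\det(I+\Delta^\top\Sigma^{-1/2}\Pi\Sigma^{-1/2}\Delta)}
=\frac1{\det\{I-B_0^\top\Sigma^{1/2}(I-\Pi)\Sigma^{1/2}B_0\}} .
\]
If $\ell\le1/2$, then $\frac12\log\det\Lambda\le\ell$. Since $H^2\le\min(2,\KL)$, it follows in all cases that
\[
H^2(P,P')\le4\min(1,\ell)+2\sum_k\pi_k\Ind\{\wh\pi_k<\pi_k/2\}.
\]
By Chebyshev's inequality, the last sum has expectation at most $4K/n$.

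\emph{Distance from $P'$ to $\wh Q$.} The formula for the Hellinger affinity of normal laws gives $H^2\{\N(a,I),\N(b,I)\}\le\|a-b\|_2^2/4$ and $H^2\{\N(0,I),\N(0,\Gamma)\}\le2\|\Gamma-I\|_F^2$. The common factor $\psi$ integrates out, so the triangle inequality yields
\[
H^2(P',\wh Q)\le2\sum_k\frac{(\widetilde\pi_k-\pi_k)^2}{\pi_k}+\sum_{k:\ \widetilde\pi_k>0}\widetilde\pi_k\|\bar u_k-U^\top\mu_k\|_2^2+8\|\wh\Gamma-I\|_F^2 .
\]
Given the first half of the sample, the expectation of the right-hand side is at most
\[
\frac{2K}n+\frac{dK}n+\frac{8d(d+1)}{n-K}\le\frac{C(d+1)K}n .
\]
Combining the two distances gives $\E H^2(P,\wh Q)\le C\,\E\min(1,\ell+dK/n)+CK/n$. Lemma~\ref{l:subspace} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
For (a), apply \eqref{eq:slow} and Theorem~\ref{t:hell}(a) to $\wh Q$, and use Theorem~\ref{t:risk} and Jensen's inequality. For (b), Markov's inequality gives $H^2(P,\wh Q)\le C\eps/\eta$ with probability at least $1-\eta$. On this event Theorem~\ref{t:hell}(b) applies.
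\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $J=\lfloor K/2\rfloor$ and $a^2=c_0\bar\eps$, with $c_0\le1$ chosen below. There is a finite set $\mathcal V$ of matrices $V=[v_1\dots v_J]\in\R^{p\times J}$ with zero first row, at most $s-1$ nonzero rows, and $\|v_i\|_2=a$ for all $i$, such that
\begin{equation}\label{eq:pack}
\log|\mathcal V|\ge cn\eps_n,\qquad\|V-V'\|_F^2\ge Ja^2/2\quad(V\ne V').
\end{equation}
Indeed, filling rows $2,\dots,s$ with entries $\pm a/\sqrt{s-1}$, the first part of (F4) gives log-cardinality at least $J(s-1)/8$. This suffices if $p-1<4(s-1)$. Otherwise we may also take all columns equal, with $s-1$ entries $a/\sqrt{s-1}$. The second part of (F4) then gives log-cardinality at least $0.2(s-1)\log\{(p-1)/(s-1)\}$, and we use the larger of the two sets.

Let $\beta_i=\delta_0e_1+v_i$, which has norm $b=(\delta_0^2+a^2)^{1/2}$. The model $P_V$ has $\Sigma=I$, equal class probabilities, and classes $(i,\pm)$ with means $ite_1\pm\beta_i/2$, $i=1,\dots,J$. If $K$ is odd, the last class has mean zero. Assumption~\ref{a:sparse} holds. As $t\to\infty$, the Bayes error of each paired class tends to $\Phi(-b/2)$, and that of the unpaired class tends to zero. Hence $\delta\ge\delta_0$ and $r\le\Phi(-\delta_0/2)$ for large $t$.

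Let $\Ex_\beta$ denote excess risk in the balanced two-class problem $\N(\pm\beta/2,I)$. A classifier $g$ induces binary rules $g_i$, where $g_i(x)=+$ exactly when $g(x+ite_1)=(i,+)$. Every error of $g_i$ is an error of $g$. Thus, uniformly in $g$ and $V$,
\[
\Ex_{P_V}(g)\ge\frac2K\sum_{i=1}^J\Ex_{\beta_i}(g_i)-o(1)\qquad(t\to\infty).
\]
In the two-class problem, the weighted densities differ by $\varphi(x;0,I)\,e^{-b^2/8}\sinh(\beta^\top x/2)$. Wherever $\beta^\top x$ and $\beta'^\top x$ have opposite signs, a binary rule disagrees with one of the two Bayes rules. So for $\|\beta\|_2=\|\beta'\|_2=b$ and $z\sim\N(0,I)$,
\begin{align*}
\Ex_\beta(g_i)+\Ex_{\beta'}(g_i)&\ge\tfrac12e^{-b^2/8}\,\E\big[\min(|\beta^\top z|,|\beta'^\top z|)\Ind\{(\beta^\top z)(\beta'^\top z)<0\}\big]\\
&=\tfrac14e^{-b^2/8}\,\E\big[|\beta^\top z|+|\beta'^\top z|-|(\beta+\beta')^\top z|\big]\\
&=\frac{e^{-b^2/8}}{2\sqrt{2\pi}}\,(2b-\|\beta+\beta'\|_2)\ \ge\ \frac{e^{-b^2/8}}{8\sqrt{2\pi}\,b}\,\|\beta-\beta'\|_2^2 .
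\end{align*}
By \eqref{eq:pack}, for $t$ large, all $V\ne V'$ and all $g$,
\[
\Ex_{P_V}(g)+\Ex_{P_{V'}}(g)\ge2\theta,\qquad\theta=ca^2e^{-b^2/8}/b .
\]
The events $\{\Ex_{P_V}(\widetilde g)<\theta\}$, $V\in\mathcal V$, are therefore disjoint.

For every $t$, the Kullback--Leibler divergence between the laws of the sample under $P_V$ and $P_{V'}$ equals $n\|V-V'\|_F^2/(2K)\le na^2$. For small $c_0$, this is at most $\frac12\log|\mathcal V|$. By (F5), some $V$ has $\Ex_{P_V}(\widetilde g)\ge\theta$ with probability at least $0.15$. Finally, $a\le1$ and $b\le\delta_0+\sqrt{\bar\eps}$, so $\theta$ is at least the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:minimax}]
For equal probabilities and $\delta_0\le1$, we have $\kappa\le2/\delta_0$. In the second setting, $\kappa\le1+\delta_0^{-1}+\delta_0^{-2}\log b$. The upper bounds follow from Theorem~\ref{t:upper}(a) for the subset version. The lower bounds follow from Theorem~\ref{t:lower}.
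\end{proof}

\subsection{Additional lemmas}

\begin{lemma}[Weighted margin bound]\label{l:margin}
Let $\delta>0$ and fix a class $k$. Let $x\sim\N(\mu_k,\Sigma)$ and $m=\log f_k(x)-\max_{l\ne k}\log f_l(x)$. Let $w\ge0$ be a polynomial in $x$ of degree at most eight, and put $M(t)=\E[w\Ind\{m<t\}]$. For all $t>0$,
\begin{enumerate}
\item[(i)] $\E[w\Ind\{|m|\le t\}]\le C\kappa_*t\,\E w$;
\item[(ii)] $\E[w\Ind\{|m|\le t\}]\le C\kappa t\,M(t)$;
\item[(iii)] $M(t)\le e^{C\kappa t}M(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\mu_k+\Sigma^{1/2}z$, where $z$ has the standard normal density $\varphi$. Write $\Sigma^{-1/2}(\mu_l-\mu_k)=\delta_lu_l$, with $\|u_l\|_2=1$ and $\delta_l\ge\delta$. Then
\[
m=\min_{l\ne k}a_l(z),\qquad a_l(z)=\log(\pi_k/\pi_l)+\delta_l^2/2-\delta_lu_l^\top z .
\]
The $a_l$ have distinct gradients, so the minimizer is almost surely unique. Let $F_l(\tau)$ be the set where $a_l=\tau$ and $a_{l'}>\tau$ for all other $l'$. It lies in the hyperplane
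\[
u_l^\top z=\rho_l,\qquad\rho_l=\delta_l/2+\{\log(\pi_k/\pi_l)-\tau\}/\delta_l .
\]
Let $I_l(\tau)$ be the surface integral of $w\varphi$ over $F_l(\tau)$. By Fubini's theorem, $m$ has a density, $M$ is absolutely continuous, and $M'(\tau)=\sum_lI_l(\tau)/\delta_l$ almost everywhere.

Fix $\tau$. For $z\in F_l(\tau)$ and $\xi>0$, the point $z+\xi u_l$ lies outside the closed convex set $\{m\ge\tau\}$, and its Euclidean projection onto that set is $z$. Hence the sets $\{z+\xi u_l:z\in F_l(\tau),\ \xi>0\}$ are disjoint for different $l$, and they are contained in $\{m<\tau\}$.

Put $\xi_l=1/(1+\rho_l^+)$, where $\rho_l^+=\max(\rho_l,0)$. For $0\le\xi\le\xi_l$,
\[
\varphi(z+\xi u_l)=\varphi(z)e^{-\xi\rho_l-\xi^2/2}\ge e^{-3/2}\varphi(z).
\]
All norms on univariate polynomials of degree at most eight are equivalent. After rescaling, this gives $\xi_lw(z)\le C\int_0^{\xi_l}w(z+\xi u_l)\,d\xi$. Integrating over $F_l(\tau)$ and summing over $l$, we obtain
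\begin{equation}\label{eq:naz}
\sum_l\frac{I_l(\tau)}{1+\rho_l^+}\le CM(\tau).
\end{equation}

If $\tau\ge-1/\kappa$, then $\tau\ge-\delta$, and so $(1+\rho_l^+)/\delta_l\le2\kappa$. Thus $M'\le C\kappa M$ almost everywhere on $[-1/\kappa,\infty)$. Gr\"onwall's inequality gives (iii). Integration over $[-t,t]$ gives (ii) for $t\le1/\kappa$, and (ii) is trivial for larger $t$. Since $M(t)\le\E w$, we also have (i) with $\kappa$ in place of $\kappa_*$.

It remains to show that $M'(\tau)\le C\delta^{-1}\sqrt{\log K}\,\E w$ for almost all $\tau$. By \eqref{eq:naz}, the terms with $\rho_l\le2\sqrt{\log K}$ satisfy this bound. For the others, $\rho\mapsto\E(w\mid u_l^\top z=\rho)$ is a nonnegative polynomial of degree at most eight with Gaussian mean $\E w$. By equivalence of norms, it is at most $C(1+|\rho|)^8\E w$. Bounding $I_l$ by the integral over the whole hyperplane gives $I_l(\tau)\le Ce^{-\rho_l^2/4}\E w\le C\,\E w/K$. There are fewer than $K$ such terms.
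\end{proof}

In the last two lemmas we condition on the labels of the first half of the sample, and we assume $q\ge1$. Let $\Pi_T$ be the orthogonal projector onto the span of $\Sigma^{1/2}e_j$, $j\in T$. Define
\[
\zeta_0=\|N^\top B_0\|_F,\qquad\zeta_1=\|\Pi_S\Sigma^{-1/2}\Omega\|_F,\qquad\Xi=(I-\Pi_S)\Sigma^{-1/2}\Omega .
\]

\begin{lemma}\label{l:noise}
Let Assumption~\ref{a:sparse} hold and $K\le n/2$. Then $\E(\zeta_0^2+\zeta_1^2)\le5sK/n$. Given $\wh\Sigma_{SS}$, the matrix $\Xi$ is distributed as $n^{-1/2}(I-\Pi_S)GV^{1/2}$, where $G$ is a $p\times q$ standard Gaussian matrix and $V=B_0^\top\wh\Sigma B_0+A_0^{-2}$. If $\wh\Sigma_{SS}\preceq4\Sigma_{SS}$, then $V\preceq4I$.
\end{lemma}

\begin{proof}
The columns of $\Delta$ are contrasts of the class means, so $B_0$ is supported on $S$. Thus $b=\Sigma^{1/2}B_0$ satisfies $\Pi_Sb=b$. By \eqref{eq:white}, $\|b\|_F^2\le\min(s,q)$ and $A_0^{-2}\preceq I$. The bound on $V$ also follows from \eqref{eq:white}.

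By Cochran's theorem, we may write $\wh\Sigma=n^{-1}\Sigma^{1/2}G_1^\top G_1\Sigma^{1/2}$ and $N=n^{-1/2}\Sigma^{1/2}G_2$. Here $G_1$ and $G_2$ are independent standard Gaussian matrices, of sizes $\nu\times p$ and $p\times q$, with $\nu=n-q-1$. Hence
\[
\Sigma^{-1/2}\Omega=(n^{-1}G_1^\top G_1-I)b-n^{-1/2}G_2A_0^{-1}.
\]
Direct calculation gives $\E\zeta_0^2=q\|b\|_F^2/n\le sK/n$ and
\[
\E\zeta_1^2\le\frac{\nu(s+1)+(q+1)^2}{n^2}\,\|b\|_F^2+\frac{sq}n\le\frac{4sK}n .
\]
The matrices $G_1b$ and $\wh\Sigma_{SS}$ are functions of $G_1\Pi_S$, which is independent of $G_1(I-\Pi_S)$ and $G_2$. Conditioning on $G_1\Pi_S$ gives the stated law of $\Xi$.
\end{proof}

\begin{lemma}\label{l:subspace}
In the setting of Theorem~\ref{t:risk}, with $\eps$ below a small absolute constant, the quantities $\ell$ and $d$ defined in its proof satisfy $\E\min(1,\ell+dK/n)\le C\eps$.
\end{lemma}

\begin{proof}
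If $q=0$, then $\ell=d=0$, so let $q\ge1$. Replacing $\wh B$ by $\wh BR$ does not change $\U$, so we write $\wh B=B_0+D$ with $D$ from Lemma~\ref{l:basic}. Put $a=\|\Sigma^{1/2}D\|_F$ and $\wh a=\|\wh\Sigma^{1/2}D\|_F$. Then
\begin{equation}\label{eq:start}
\tfrac12\wh a^2\le\tfrac12\zeta_0^2+\zeta_1a+|\langle\Xi,\Sigma^{1/2}D\rangle|+\Pen(B_0)-\Pen(\wh B).
\end{equation}
Since $1/n\le\eps$, events of probability $C/n$ may be discarded.

\emph{Subset version.} By (F2) and a union bound over at most $(ep/s)^{2s}$ sets, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:sparseeig}
\tfrac14\Sigma_{TT}\preceq\wh\Sigma_{TT}\preceq4\Sigma_{TT}
\end{equation}
for all $T$ with $|T|\le2s$. On this event $\wh a\ge a/2$. Also $|\langle\Xi,\Sigma^{1/2}D\rangle|\le\zeta_2a$, where $\zeta_2=\max_{|T|=s}\|\Pi_{S\cup T}\Xi\|_F$. Both penalties in \eqref{eq:start} vanish, and hence $a\le C(\zeta_0+\zeta_1+\zeta_2)$.

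Each $\Pi_{S\cup T}-\Pi_S$ is a projector of rank at most $s$. Lemma~\ref{l:noise} and the $\chi^2$ bound in (F2) therefore give
\[
\E\big[\zeta_2^2\Ind\{V\preceq4I\}\big]\le\frac Cn\Big\{sq+\log\binom ps\Big\}\le C\eps_n .
\]
The claim follows, because $\ell\le a^2$ and $d\le s$.

\emph{Convex version.} The procedure is equivariant under rescaling of the features, so we may assume that $\Sigma$ has unit diagonal. With probability at least $1-C/n$, all of the following hold.
\begin{itemize}
\item Inequality \eqref{eq:sparseeig} holds for $T=S$, and $0.9\le\wh\sigma_j\le1.1$ for all $j$. This follows from (F2), since $s+K+\log p\le cn$.
\item The rows of $\Sigma^{1/2}\Xi$ indexed by $S$ vanish, and the others have norm at most $2n^{-1/2}\{\sqrt q+\sqrt{2\log(pn)}\}\le\lambda/10$. This follows from Lemma~\ref{l:noise} and (F2).
\item $a\le C\wh a+C\lambda\|D\|_{1,2}$. To see this, apply (F3) to each column $De_k$, and use the triangle inequality together with $(\sum_k\|De_k\|_1^2)^{1/2}\le\|D\|_{1,2}$.
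\end{itemize}
On this event, \eqref{eq:start} becomes
\[
\tfrac12\wh a^2\le\tfrac12\zeta_0^2+\zeta_1a+1.1\lambda\|D_S\|_{1,2}-0.8\lambda\|D_{S^c}\|_{1,2}.
\]
Whether or not $D$ lies in the cone of Assumption~\ref{a:re}, we have $\|D_S\|_{1,2}\le\sqrt{\gamma s}\,a+\frac13\|D_{S^c}\|_{1,2}$. With $\zeta=\zeta_0+\zeta_1+2\lambda\sqrt{\gamma s}$, it follows that
\[
\tfrac12\wh a^2+0.4\lambda\|D_{S^c}\|_{1,2}\le\zeta^2+\zeta a,\qquad\lambda\|D\|_{1,2}\le C(\zeta^2+\zeta a).
\]
The third item above now gives $a\le C(\zeta^2+\zeta a)^{1/2}+C(\zeta^2+\zeta a)$. If $\zeta$ is below a small absolute constant, we conclude that $a+\wh a\le C\zeta$.

It remains to account for the discarded directions. The matrix $\wh\Sigma^{1/2}B_0$ has rank at most $s$. By the Eckart--Young theorem, $\wh\Sigma^{1/2}\wh B$ has at most $s+\wh a^2/\lambda^2$ singular values above $\lambda$. Since $\lambda^2\ge K/n$, this gives $dK/n\le s\lambda^2+\wh a^2$.

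Let $\Psi$ be the projector onto the retained eigenvectors. Then $\wh\Sigma^{1/2}\wh B(I-\Psi)$ has operator norm at most $\lambda$. Project the identity
\[
\wh\Sigma^{1/2}B_0(I-\Psi)=\wh\Sigma^{1/2}\wh B(I-\Psi)-\wh\Sigma^{1/2}D(I-\Psi)
\]
onto the column space of its left-hand side, which has dimension at most $s$. This shows that $\|\wh\Sigma^{1/2}B_0(I-\Psi)\|_F\le\sqrt s\lambda+\wh a$. Using \eqref{eq:sparseeig} for $T=S$,
\[
\sqrt\ell\le\|\Sigma^{1/2}(B_0-\wh B\Psi)\|_F\le\|\Sigma^{1/2}B_0(I-\Psi)\|_F+a\le2(\sqrt s\lambda+\wh a)+a .
\]
Thus $\min(1,\ell+dK/n)\le C\zeta^2$ when $\zeta$ is small, and the same bound is trivial otherwise. By Lemma~\ref{l:noise}, $\E\zeta^2\le C\gamma s\lambda^2$.
\end{proof}

\end{document}
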